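\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}

\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\BN}{\mathcal{BN}}
\newcommand{\ABN}{\mathcal{ABN}}
\newcommand{\PBN}{\mathcal{PBN}}
\newcommand{\cBN}{\overline{\BN}}
\newcommand{\cABN}{\overline{\ABN}}
\newcommand{\cPBN}{\overline{\PBN}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Vect}{\mathrm{Vect}}
\newcommand{\Pol}{\mathbf{Pol}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Kh}{Kh}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Kar}{Kar}
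\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{Handle slides for the Khovanov Kirby color via drilling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Hogancamp--Rose--Wedrich that the Kirby
color for Khovanov homology carries natural handle slide isomorphisms. We show
that encircling a puncture by the Kirby color is functorial for cobordisms that
pass through the puncture. The verification comes down to cutting one neck. A
handle slide is then the image of an isotopy under a functor, so it is
invertible, natural and coherent. We also recover the fact that the Kirby color
represents planar evaluation and, using the Manolescu--Neithalath formula, the
comparison with skein lasagna modules.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

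In skein theory, a \emph{Kirby color} is a pattern in the annulus over which
other strands can slide \cite{Lic92}. Coloring the components of a framed link
by such a pattern produces quantities that are unchanged by handle slides. This
is the starting point for many invariants of $3$- and $4$-manifolds.

Hogancamp, Rose and Wedrich \cite{HRW} found such a pattern for Khovanov
homology. Here a handle slide is an isomorphism in a category of curves and
cobordisms, so one has to construct it, invert it, and prove that it is
compatible with cobordisms and with gluing. The purpose of this paper is to do
all of this with a single construction.

\subsection{The Kirby color}
Let $\ABN$ be the Bar-Natan category of the annulus, and let $c^n$ be the object
formed by $n$ concentric essential circles. The symmetric group acts on $c^n$,
and the image of the symmetrizer $P_n$ is denoted $\Sym^n(c)$. Creating two more
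circles by a dotted annulus, and then symmetrizing, gives a morphism
$U_n\colon \Sym^n(c)\to\Sym^{n+2}(c)$. Details, including the completion
indicated by an overline, are recalled in \S\ref{sec:BN}.

\begin{definition}[\cite{HRW}]\label{def:kirby}
The \emph{Kirby color} is the object $\omega=\omega_0\oplus\omega_1$ of $\cABN$,
where
\[
\omega_j=\colim\Big(q^{-j}\Sym^j(c)\xrightarrow{U_j}
q^{-j-2}\Sym^{j+2}(c)\xrightarrow{U_{j+2}}\cdots\Big).
\]
\end{definition}

Write $\BN$ and $\PBN$ for the Bar-Natan categories of the square and of the
punctured square, with endpoints on the bottom and top edges. Squares can be
glued side by side ($\boxtimes$) or stacked ($\star$). Let $\omega\bullet X$ be
the result of inserting $\omega$ around the puncture of $X\in\PBN$. For
$D\in\BN$, let $L_D$ and $R_D$ be the copies of $D$ that pass to the left and to
the right of the puncture. Thus $\omega\bullet L_D=D\boxtimes\omega$ and
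$\omega\bullet R_D=\omega\boxtimes D$. When $D$ is one vertical strand we write
$L$ and $R$.

The following is \cite[Theorem~A]{HRW}, together with the strengthening stated
in \cite[\S4.4]{HRW}.

\begin{thmx}[Handle slide]\label{thm:A}
There are degree zero isomorphisms
$h_D\colon D\boxtimes\omega\to\omega\boxtimes D$ in $\cPBN$, for $D\in\BN$, with
the following properties.
\begin{enumerate}
\item[(i)] For one strand, $h_D$ is the \emph{elementary handle slide}
$\omega\bullet L\to\omega\bullet R$, given on $\Sym^n(c)\bullet L$ by the saddle
$L\to c\bullet R$ followed by $P_{n+1}$. It restricts to
$\omega_j\bullet L\cong\omega_{1-j}\bullet R$. For any planar tangle $D$, the
map $h_D$ is a composite of elementary handle slides and isotopies in the
punctured square.
\item[(ii)] For every $W\colon D\to D'$ in $\BN$, we have
$h_{D'}\circ(W\boxtimes\omega)=(\omega\boxtimes W)\circ h_D$.
\item[(iii)] Suppressing the identifications that rescale glued squares, we have
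\[
h_\varnothing=\id,\qquad
h_{D\boxtimes E}=(h_D\boxtimes E)\circ(D\boxtimes h_E),\qquad
h_{E'\star D\star E}=E'\star h_D\star E .
\]
\end{enumerate}
Thus $h$ is a half-braiding, which makes $\omega$ an object of the Drinfeld
center of the $\BN$-bimodule $\cPBN$.
\end{thmx}

\subsection{Cobordisms through the puncture}
Let $o$ be an interior point of an oriented surface $\Sigma$, and put
$\Sigma^\circ=\Sigma\smallsetminus\{o\}$. Let $\BN(\Sigma,o)$ be the full
subcategory of $\BN(\Sigma)$ on curves that miss $o$. It has the same objects as
$\BN(\Sigma^\circ)$, but its cobordisms may meet the \emph{axis}
$\ell=\{o\}\times[0,1]$.

\begin{thmx}[Drilling]\label{thm:B}
There is a graded linear functor
$\Omega\colon\BN(\Sigma,o)\to\cBN(\Sigma^\circ)$ such that
$\Omega(X)=\omega\bullet X$ for all objects $X$, and
$\Omega(S)=\omega\bullet S$ for all cobordisms $S$ that miss $\ell$.
\end{thmx}

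To define $\Omega(S)$, we drill a hole in $S$ wherever it meets $\ell$ and let
$\omega$ absorb the new boundary circles. An isotopy across $\ell$ amounts to a
connected sum with a small sphere pierced by $\ell$. After cutting the neck,
invariance reduces to the two relations that characterize $\omega$.
Theorem~\ref{thm:A} follows by applying $\Omega$ to the isotopy from $L_D$ to
$R_D$.

The proof in \cite{HRW} is carried out in a diagrammatic calculus. Russell's
presentation of $\ABN$ \cite{Rus09} is first extended to the annulus with two
boundary points. The elementary handle slide is then built as a map of directed
systems and inverted by composing two such maps. Naturality is checked on
generating cobordisms, and coherence is sketched. The same calculus is used in
the equivariant setting in \cite{QRSWW}. The proof below uses no presentation of
a cobordism category and no separate computation for invertibility, naturality
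or coherence. It occupies \S\ref{ss:universal} and \S\ref{sec:slide}, and it
relies only on the Bar-Natan relations and on general position of a surface and
an arc.

Several ingredients are borrowed. Cutting a surface along the cocore of a
$2$-handle is the method of Manolescu--Neithalath \cite[\S4]{MN}, which we apply
one dimension lower. That a Kirby color makes a puncture invisible is familiar
from string-net models \cite{Kir11}. The identities in Lemma~\ref{lem:P} and the
relations \eqref{eq:absorb} for $\omega$ are known from
\cite[\S3.3, \S5.1]{HRW}, and we prove them again here.

\subsection{Manifold invariants and planar evaluation}
We also derive Theorems~C and~D of \cite{HRW}. Neither is used in the proof of
Theorem~\ref{thm:A}. The first is stated in the precise form of
\cite[\S6.2]{HRW}.

\begin{thmx}\label{thm:C}
Let $\LL_1\cup\LL_2\subset S^3$ be a framed oriented link, where $\LL_2$ has $r$
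components, and let $\alpha\in\{0,1\}^r$. Color the $j$th component of $\LL_2$
by $\omega_{\alpha_j}$. The resulting bigraded vector space
$\Kh(\LL_1\cup\LL_2^{\omega_\alpha})$ is isomorphic to the cabled
$\mathfrak{gl}_2$ Khovanov--Rozansky homology at level $\alpha$. Hence it is
isomorphic to the skein lasagna module
$\mathcal S^2_0(B^4(\LL_2);\LL_1,\alpha,\K)$ of the $2$-handlebody with
attaching link $\LL_2$.
\end{thmx}

As in \cite{HRW}, the last isomorphism is the $2$-handle formula of
\cite{MN,MWW23}, and the first uses a result of Grigsby--Licata--Wehrli
\cite{GLW}. These results are quoted in \S\ref{sec:Kh}, not reproved.

Let $\Pol\colon\cABN\to\Vect^\Z$ be \emph{planar evaluation}, which includes the
annulus in a disk and applies Khovanov's TQFT. Thus
$\Pol(c^n)=(q^{-1}\K[x]/(x^2))^{\otimes n}$.

\begin{thmx}\label{thm:D}
There is an isomorphism, natural in $X,Y\in\BN(\Sigma^\circ)$,
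\begin{equation}\label{eq:adj}
\Hom_{\BN(\Sigma)}(X,Y)\cong\Hom_{\cBN(\Sigma^\circ)}(X,\omega\bullet Y).
\end{equation}
In particular, $\Hom_{\cABN}(X,\omega)\cong\Pol(X)^*$ and
$\omega\otimes X\cong\Pol(X)\otimes\omega$, naturally in $X\in\cABN$.
\end{thmx}

The second sentence is \cite[Theorem~D]{HRW}, stated there for the equivalent
dotted Temperley--Lieb model of $\cABN$. Filling in $\ell$ attaches a
$3$-dimensional $2$-handle. So \eqref{eq:adj} confirms, for these attachments,
the role proposed for $\omega$ in \cite[\S7.3]{HRW}; see also
\cite[\S1.3]{Goe25}.

\subsection*{Conventions}
Except in \S\ref{ss:charp}, the ground field $\K$ has characteristic zero.
Grading shifts are written $q^k$, and $V^*$ is the graded dual of $V$. An object
often stands for its identity morphism.

\section{Bar-Natan categories and the Kirby color}\label{sec:BN}

\subsection{The categories}
Fix a finite set $\mathbf p\subset\partial\Sigma$. The objects of the Bar-Natan
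category $\BN(\Sigma)$ \cite[\S11.2]{BN05} are formal finite sums of shifts of
compact curves in $\Sigma$ with boundary $\mathbf p$. Morphisms between curves
are linear combinations of compact orientable dotted cobordisms embedded in
$\Sigma\times[0,1]$. They are taken up to isotopy relative to the boundary, and
modulo the following relations, each supported in a ball.
\begin{itemize}
\item A sphere equals $0$, a sphere with one dot equals $1$, and a sheet with
two dots equals $0$.
\item (\emph{Neck cutting.}) A surface with a neck is the sum of the two
surfaces obtained by compressing the neck and putting a dot on one of the two
new disks.
\end{itemize}
A cobordism $S$ with $d$ dots has degree $\frac12|\mathbf p|-\chi(S)+2d$.

For such a category $\mathcal C$, let
$\overline{\mathcal C}=\Ind(\Kar(\mathcal C))$ be obtained by formally adjoining
images of degree zero idempotents and then filtered colimits. A graded linear
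functor from $\mathcal C$ to such a completion, or to graded vector spaces,
extends to $\overline{\mathcal C}$ so as to preserve filtered colimits. For
$X\in\mathcal C$, the extension of $\Hom_{\mathcal C}(X,-)$ is
$\Hom_{\overline{\mathcal C}}(X,-)$.

We model the annulus by a punctured disk and fix polar coordinates around
$o\in\Sigma$. For $C\in\ABN$ and $X\in\BN(\Sigma^\circ)$, the object
$C\bullet X$ is the union of $X$ with a small copy of $C$ around $o$, and
likewise for morphisms. When $\Sigma$ is a disk and $\mathbf p=\varnothing$,
this is the tensor product $\otimes$ of $\ABN$. The circles of $c^n$ are
numbered from the inside out. Different choices of their radii are identified by
radial isotopy.

Rotating a planar cup or cap around $\ell$ gives morphisms
\[
u_i\colon c^n\to c^{n+2},\qquad a_i\colon c^{n+2}\to c^n
\qquad(1\le i\le n+1),
\]
each consisting of $n$ cylinders and an annulus that joins circles $i$ and
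$i+1$. We write $\dot u_i$ and $\dot a_i$ when this annulus has a dot, and $x_i$
for the identity with a dot on the $i$th cylinder. Cutting a neck of a torus
gives $a_iu_i=2$, and $a_iu_{i\pm1}=\id$ by isotopy. So the morphisms $u_ia_i$
satisfy the Temperley--Lieb relations with circle value $2$, and
$s_i=\id-u_ia_i$ defines an action of $\mathfrak S_n$ on $c^n$. The morphisms in
Definition~\ref{def:kirby} are
\[
P_n=\frac1{n!}\sum_{w\in\mathfrak S_n}w,\qquad
U_n=P_{n+2}\,\dot u_{n+1}P_n .
\]
Let $\iota_n\colon c^n\to\omega$ be $P_n$ followed by the structure map of the
colimit. It has degree $-n$.

\subsection{The universal property of the Kirby color}\label{ss:universal}

\begin{lemma}\label{lem:P}
The following hold in $\ABN$.
\begin{enumerate}
\item[(a)] $P_{n+2}u_i=0$.
\item[(b)] $\id-P_n=\sum_i u_ig_i$ for some morphisms $g_i\colon c^n\to c^{n-2}$.
\item[(c)] $P_{n+2}\dot u_i$ does not depend on $i$.
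\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) holds because $P_{n+2}s_i=P_{n+2}$ and $s_iu_i=-u_i$. For (b), the
identity $\id-s_iw=(\id-w)+u_ia_iw$ shows by induction that each $\id-w$ has the
required form. Now average over $w$.

For (c), join cylinders $i$ and $i+1$ by a radial tube. The resulting surface
can be compressed along a cross-section of the tube. It can also be compressed
along the horizontal disk that lies between the two cylinders, outside the tube
and at its height. Cutting these two necks gives
\[
x_i+x_{i+1}=\dot u_ia_i+u_i\dot a_i .
\]
Compose with $u_{i+1}$ on the right and $P_{n+2}$ on the left. The first and
last terms vanish by (a), since $x_iu_{i+1}=u_{i+1}x_i$. What remains is
$P_{n+2}\dot u_{i+1}=P_{n+2}\dot u_i$.
\end{proof}

Let $G$ be a graded linear functor from $\ABN$ to a completion
$\overline{\mathcal C}$ or to graded vector spaces. Call a family of morphisms
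$f_n\colon G(c^n)\to Z$, $n\ge0$, \emph{absorbing} if $\deg(f_n)+n$ is constant
and
\begin{equation}\label{eq:absorb}
f_{n+2}\circ G(u_i)=0,\qquad f_{n+2}\circ G(\dot u_i)=f_n
\qquad\text{for all $n$ and $i$.}
\end{equation}

\begin{proposition}\label{prop:universal}
The family $G(\iota_n)$ is absorbing. For every absorbing family $f_n$ there is
a unique $f\colon G(\omega)\to Z$ with $f\circ G(\iota_n)=f_n$ for all $n$.
\end{proposition}

\begin{proof}
We omit $G$ from the notation and use Lemma~\ref{lem:P}. By (a),
$\iota_{n+2}u_i=0$. Since $\dot u_{n+1}u_j=u_j\dot u_{n-1}$, part (b) then gives
$\iota_{n+2}\dot u_{n+1}(\id-P_n)=0$. Together with (c), this yields
\[
\iota_{n+2}\dot u_i=\iota_{n+2}\dot u_{n+1}=\iota_{n+2}U_n=\iota_n .
\]
If $f_n$ is absorbing, then $f_nP_n=f_n$ by (b), and so
$f_{n+2}U_n=f_{n+2}\dot u_{n+1}P_n=f_n$. Thus the $f_n$ form cocones on the two
directed systems, whose colimits are $G(\omega_0)$ and $G(\omega_1)$.
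\end{proof}

This proposition is all that the remaining arguments use about $\omega$.

\section{Drilling and handle slides}\label{sec:slide}

\subsection{The drilling functor}
Let $X$ and $Y$ be curves that miss $o$. Call a dotted cobordism
$S\colon X\to Y$ in $\Sigma\times[0,1]$ \emph{transverse} if it meets $\ell$
transversely and has no dot on $\ell$.

\begin{definition}
Let $S$ be transverse, meeting $\ell$ at heights $z_1<\dots<z_k$. Near each of
these points $S$ is a graph over $\Sigma$. Flatten these graphs, so that $S$
meets a thin tube around $\ell$ in $k$ undotted horizontal disks. Choose radii
$r_1<\dots<r_k$ smaller than that of the tube. Remove from the $j$th disk the
concentric disk of radius $r_j$, and attach the vertical cylinder that runs from
the new boundary circle up to $\Sigma\times\{1\}$. This cylinder passes through
the larger holes in the sheets above it. The result is therefore an embedded
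cobordism
\[
S^\sharp\colon X\to c^k\bullet Y
\]
in $\Sigma^\circ\times[0,1]$, of degree $\deg(S)+k$, called the \emph{drilling}
of $S$.
\end{definition}

Any two choices of flattening and radii are related by linear interpolation, and
the choices can be made continuously in compact families. So the morphism
$S^\sharp$ depends only on the isotopy class of $S$ among transverse cobordisms.

\begin{figure}[ht]
\begin{tikzpicture}[scale=.8]
\draw[gray,dashed] (0,0) -- (0,3) node[above,black]{$\ell$};
\draw[gray] (0,3) -- (2.6,3);
\draw[very thick] (0,.5) -- (2.6,.5);
\draw[very thick] (0,2.4) -- (2.6,2.4);
\draw[very thick] (0,1.05) arc (-90:90:.4);
\node at (.75,1.45) {$O$};
\node at (3.7,1.5) {$\overset{\sharp}{\longmapsto}$};
\begin{scope}[xshift=4.8cm]
\draw[gray,dashed] (0,0) -- (0,3) node[above,black]{$\ell$};
\draw[gray] (0,3) -- (2.6,3);
\draw[very thick,rounded corners] (2.6,.5) -- (.3,.5) -- (.3,3);
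\draw[very thick] (.7,3) -- (.7,1.4) arc (180:360:.25) -- (1.2,3);
\draw[very thick,rounded corners] (2.6,2.4) -- (1.6,2.4) -- (1.6,3);
\end{scope}
\end{tikzpicture}
\caption{Drilling two sheets and a small sphere $O$. Rotate both pictures around
$\ell$. The sphere becomes the cup $u_2$.}
\label{fig:drill}
\end{figure}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
For a transverse $S$ as above, define
$\Omega(S)\colon\omega\bullet X\to\omega\bullet Y$ by
\begin{equation}\label{eq:Omega}
\Omega(S)\circ(\iota_n\bullet X)
=(\iota_{n+k}\bullet Y)\circ(c^n\bullet S^\sharp)\qquad(n\ge0).
\end{equation}
Cups on the inner circles commute with $S^\sharp$, and the $\iota_n$ are
absorbing. So the right-hand sides form an absorbing family for $G=-\bullet X$,
and Proposition~\ref{prop:universal} gives a unique $\Omega(S)$. It has the same
degree as $S$, and it equals $\omega\bullet S$ when $k=0$. There are three
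things to check.

\smallskip
\emph{Composition.} Let $S'\colon Y\to Z$ be transverse. In
$(S'\circ S)^\sharp$, the $k$ cylinders coming from $S$ run inside those coming
from $S'$. Hence $(S'\circ S)^\sharp=(c^k\bullet S'^\sharp)\circ S^\sharp$.
Applying \eqref{eq:Omega} twice gives
$\Omega(S'\circ S)=\Omega(S')\circ\Omega(S)$.

\smallskip
\emph{Isotopy.} Every cobordism is isotopic to a transverse one. Let $S_t$ be an
isotopy between transverse cobordisms. After a small perturbation fixing its
ends, no dot meets $\ell$, the set $\{(t,z):(o,z)\in S_t\}$ is a transversely
cut out $1$-manifold, and $t$ is a Morse function on it with distinct critical
values. At regular values $S_t$ is transverse, so $\Omega(S_t)$ is constant
between critical values.

At a critical value a fold crosses $\ell$. The local model is $x=\pm t-z^2$,
with $\ell$ the $z$-axis. Let $S$ be the nearby surface with fewer intersection
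points. The surface on the other side is obtained by pushing a small finger of
$S$ across $\ell$. Inflating the fingertip shows that it is isotopic, among
transverse cobordisms, to a connected sum $S\mathbin{\#}O$. Here $O$ is a small
round sphere centered on $\ell$, and the connecting neck misses $\ell$.

Drilling turns $O$ into a cup $u_i$, where $i-1$ is the number of points of
$S\cap\ell$ below $O$; see Figure~\ref{fig:drill}. Let $\dot S$ be $S$ with a
dot at the foot of the neck, and let $\dot O$ be $O$ with a dot. Cutting the
neck gives
\[
(S\mathbin{\#}O)^\sharp
=(\dot S\sqcup O)^\sharp+(S\sqcup\dot O)^\sharp
=(u_i\bullet Y)\circ\dot S^\sharp+(\dot u_i\bullet Y)\circ S^\sharp .
\]
Substitute this in \eqref{eq:Omega}. Since $\iota_{n+k+2}u_{n+i}=0$ and
$\iota_{n+k+2}\dot u_{n+i}=\iota_{n+k}$, we obtain
$\Omega(S\mathbin{\#}O)=\Omega(S)$. Thus $\Omega$ is well defined on isotopy
classes.

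\smallskip
\emph{Local relations.} The terms of a Bar-Natan relation agree outside a ball.
One ambient isotopy, applied to all of the terms, moves this ball off $\ell$ and
makes them transverse. Drilling in a tube that misses the ball then produces an
instance of the same relation in $\BN(\Sigma^\circ)$. So $\Omega$ extends
linearly to the morphism spaces of $\BN(\Sigma,o)$, and then to sums and shifts.
\end{proof}

\subsection{Invariance under handle slide}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $\Sigma$ be the square and $o$ its center. It suffices to treat planar
tangles $D$. Let $T_D\colon L_D\to R_D$ be the trace of the isotopy that sweeps
$D$ horizontally across $o$. It is a degree zero isomorphism in $\BN(\Sigma,o)$,
so
\[
h_D:=\Omega(T_D)
\]
is a degree zero isomorphism.

(i) For one strand, $T_D$ is isotopic to the saddle $L\to c\bullet R$ followed
by a disk capping off $c$, since these two critical points cancel. This surface
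meets $\ell$ once, and its drilling is the saddle. So \eqref{eq:Omega}, with
$k=1$, is the stated formula for the elementary handle slide. It changes the
parity of $n$. A general $D$ may be assumed transverse to the horizontal line
through $o$. Its arcs then cross $o$ one at a time. Cutting $T_D$ between these
times and applying $\Omega$ gives the asserted factorization.

(ii) Performing $W$ before the sweep or after it gives isotopic cobordisms.
Hence $T_{D'}\circ L_W=R_W\circ T_D$, where $L_W$ and $R_W$ are the copies of
$W$ on the two sides of $\ell$. These miss $\ell$, so $\Omega$ sends them to
$W\boxtimes\omega$ and $\omega\boxtimes W$.

(iii) The three identities hold with $T$ in place of $h$. Indeed, the sweeps and
rescalings involved move the square containing the tangle through embeddings
$(x,y)\mapsto(\varphi(x,y),\psi(y))$ with $\partial_x\varphi>0$ and $\psi'>0$,
which respect the bottom and top edges and the endpoints. These embeddings form
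a convex set, so two such motions with the same ends have isotopic traces. Now
apply $\Omega$. It commutes with gluing on unpunctured squares, because drilling
only changes a neighborhood of $\ell$.
\end{proof}

\section{The Kirby color and planar evaluation}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
The map \eqref{eq:adj} sends $S$ to
$\Omega(S)\circ(\iota_0\bullet X)$, which for transverse $S$ equals
$(\iota_k\bullet Y)\circ S^\sharp$. It is natural by Theorem~\ref{thm:B}.

For a cobordism $T\colon X\to c^n\bullet Y$ that misses $\ell$, let
$\widehat T\colon X\to Y$ be obtained by capping off the $n$ circles with nested
domes. Capping turns a cup into a sphere bounding a ball, and a dotted cup into
a dotted sphere. By the sphere relations, the maps $T\mapsto\widehat T$ form an
absorbing family for $G=\Hom(X,-\bullet Y)$. They therefore induce a map
\[
G(\omega)=\Hom_{\cBN(\Sigma^\circ)}(X,\omega\bullet Y)\to\Hom_{\BN(\Sigma)}(X,Y),
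\qquad (\iota_n\bullet Y)\circ T\mapsto\widehat T .
\]
This is inverse to the first map. Pushing the capped cylinders back down,
innermost first, shows that $\widehat{S^\sharp}=S$. Drilling the domes shows
that $(\widehat T)^\sharp=T$, and the elements $(\iota_n\bullet Y)\circ T$ span
$G(\omega)$.

Now let $\Sigma$ be a disk and $\mathbf p=\varnothing$. By neck cutting, every
object of $\BN(\Sigma)$ is a sum of shifts of the empty curve, whose
endomorphism ring is $\K$. So Khovanov's TQFT identifies
$\Hom_{\BN(\Sigma)}(X,Y)$ with $\Pol(Y)\otimes\Pol(X)^*$. Taking $Y=\varnothing$
in \eqref{eq:adj} gives $\Hom(X,\omega)\cong\Pol(X)^*$. For general $Y\in\ABN$
we get
\[
\Hom(X,\omega\otimes Y)\cong\Pol(Y)\otimes\Pol(X)^*
\cong\Hom(X,\Pol(Y)\otimes\omega),
\]
naturally in $X,Y\in\ABN$. Since $\cABN$ embeds fully faithfully in presheaves
on $\ABN$, this gives a natural isomorphism
$\omega\otimes Y\cong\Pol(Y)\otimes\omega$. Both conclusions extend to $\cABN$
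by passing to summands and filtered colimits.
\end{proof}

\section{Kirby-colored Khovanov homology}\label{sec:Kh}

\subsection{Cabling}
Let $\Kh$ be $\mathfrak{gl}_2$ link homology over $\K$. By
\cite{Bla10,ETW18,MWW22}, it is a functor on framed oriented links in $S^3$ and
dotted oriented cobordisms, with framings entering only through grading shifts.
It is monoidal under split union, and it assigns the Frobenius algebra
$q^{-1}\K[x]/(x^2)$ to the unknot.

Thicken the components of $\LL_2$ to annuli, using the framing. A curve in an
annulus, or a cobordism between such curves, has a unique checkerboard coloring
in which the outer boundary is white. Orient it as the boundary of the black
region. With suitable conventions, $c^n$ becomes the $n$-cable with alternating
orientations whose outermost strand is oriented like the original component. The
Bar-Natan relations hold after applying $\Kh$: once their ball is isotoped to a
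standard position, they are identities in the Frobenius algebra of a split
unknot. This gives the cabling functor of \cite[Theorem~B]{HRW},
\[
\ABN^{\times r}\to\Vect^{\Z\times\Z},\qquad
(c^{n_1},\dots,c^{n_r})\mapsto V_{\mathbf n}:=\Kh(\LL_1\cup\LL_2^{\mathbf n}).
\]
By definition, $\Kh(\LL_1\cup\LL_2^{\omega_\alpha})$ is the value of its
extension on $(\omega_{\alpha_1},\dots,\omega_{\alpha_r})$.

\subsection{Comparison with skein lasagna modules}
Let $B_n^{\mathrm{or}}$ be the group of $n$-strand braids that preserve the
alternating orientations, and let $\sigma_i$ be the Artin generators of the full
braid group. The product of $b\in B^{\mathrm{or}}_{n_j}$ with a circle is a
cobordism of the $j$th cable. It induces an automorphism $\beta(b)$ of
$V_{\mathbf n}$. Put
\[
V=\bigoplus_{\mathbf n\in\alpha+2\N^r}q^{-(n_1+\dots+n_r)}V_{\mathbf n}.
\]
We quote two results.
\begin{enumerate}
\item[(H)] \emph{The $2$-handle formula} \cite[Theorem~1.1]{MN},
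\cite[\S3.1]{MWW23}. The cabled Khovanov--Rozansky homology at level $\alpha$ is
the quotient of $V$ by the relations $\beta(b)v\sim v$, $uv\sim0$ and
$\dot uv\sim v$, where $u$ is one chosen cup on each cable. It is isomorphic to
$\mathcal S^2_0(B^4(\LL_2);\LL_1,\alpha,\K)$.
\item[(B)] \emph{The braid action on a cable} \cite[Proposition~9]{GLW}; see
also \cite[Proposition~3.6]{MN}. In Khovanov's original theory, the cobordism of
$\sigma_i^{\pm1}$ acts as $\pm\id\pm u_ia_i$.
\end{enumerate}
The maps $\beta(b)$ and $u_i$ agree up to sign with those of the original theory
\cite[\S2.1]{MN}, \cite{BHPW}. So (B) implies that each $\beta(b)$ equals
$\pm\id$ modulo the sum of the images of the $u_i$. This is the only form of (B)
that we use.

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Apply Proposition~\ref{prop:universal} in each variable. It identifies
$\Kh(\LL_1\cup\LL_2^{\omega_\alpha})$ with the quotient $Q$ of $V$ by
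$u_iv\sim0$ and $\dot u_iv\sim v$, for all cups on all cables. The braids
$\sigma_i^2$ and $\Delta_i=\sigma_i\sigma_{i+1}\sigma_i$ preserve orientations.
By isotopy,
\begin{equation}\label{eq:braidcup}
\beta(\sigma_i^2)\,u_i=u_i,\qquad \beta(\Delta_i)\,u_i=u_{i+1},
\end{equation}
and likewise for dotted cups. Hence the relations in (H) imply those of $Q$. It
remains to show that $\beta(b)v\sim v$ holds in $Q$.

Fix all cables but one, and let $\pi_n\colon V_n\to Q$ be the natural map when
that cable has $n$ strands. We may assume $\pi_n\ne0$. Then $\pi_{n+2}\neq0$,
because $\pi_n=\pi_{n+2}\dot u_i$. By (B), there is a character
$\varepsilon\colon B_{n+2}^{\mathrm{or}}\to\{\pm1\}$ with
$\pi_{n+2}\beta(b)=\varepsilon(b)\pi_{n+2}$. Composing with $\dot u_i$ and using
\eqref{eq:braidcup} gives $\varepsilon(\sigma_i^2)=\varepsilon(\Delta_i)=1$.

The group $B^{\mathrm{or}}_{n+2}$ is generated by half twists along arcs joining
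equally oriented points and full twists along arcs joining oppositely oriented
points. Indeed, these generate the pure braids and realize all permitted
permutations. The conjugacy class of such a twist depends only on the
orientations at the ends of its arc. So each is conjugate to some
$\Delta_i\sigma_i^{-2}$ or $\sigma_i^2$, and $\varepsilon$ is trivial. Finally,
for $b\in B_n^{\mathrm{or}}\subset B_{n+2}^{\mathrm{or}}$,
\[
\pi_n\beta(b)=\pi_{n+2}\,\dot u_{n+1}\beta(b)
=\pi_{n+2}\,\beta(b)\,\dot u_{n+1}=\pi_n . \qedhere
\]
\end{proof}

\section{Further directions}

\subsection{Odd characteristic}\label{ss:charp}
Whether a directed system like $\omega$ exists in positive characteristic is
raised in \cite[\S7.5]{HRW}. Suppose that $\K$ has odd characteristic $p$. The
Jones--Wenzl projector $P_n$ exists over $\K$ when all binomial coefficients
$\binom nk$, $0\le k\le n$, are nonzero in $\K$ \cite[Appendix]{EL17}. By Lucas'
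theorem, this holds for the even numbers $n=p^s-1$ and the odd numbers
$n=2p^s-1$. Parts (a) and (b) of Lemma~\ref{lem:P} are the defining properties
of this projector, and the proof of (c) is unchanged.

Define $\omega_0$ and $\omega_1$ using only these values of $n$, with transition
maps that add outer dotted cups and then project. For arbitrary $m$, define
$\iota_m$ by first adding outer dotted cups to reach such a value. Outer cups
commute with all other cups, so the proof of Proposition~\ref{prop:universal}
still applies. Consequently Theorems~\ref{thm:A}, \ref{thm:B} and~\ref{thm:D}
hold over $\K$, with the elementary handle slide given by \eqref{eq:Omega}.

\subsection{Foams}
For the $\mathfrak{gl}_N$ Kirby colors conjectured in \cite[\S7.1]{HRW}, one
could try to drill foams. A generic isotopy then has a second kind of event, in
which a seam crosses $\ell$. We leave open whether the conjectured directed
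systems satisfy the corresponding universal property.

\end{document}
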